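# Two-Component Hyperbolic Systems as Limits of Integrable Particle Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a dispersionless Lax representation for every two-component Hamiltonian hyperbolic system near a generic point, and show that it is the continuum limit of a genuine integrable model. The model is a Liouville integrable system of $N$ particles with interactions of finite range. The particle trajectories converge for all times, with an explicit rate, and the limit solves the hyperbolic system until the gradient catastrophe. For the polytropic gas with $\gamma\ge5/3$ or $\gamma\le-1$, including the Born-Infeld equation, the result holds at arbitrary amplitude away from the vacuum.

## 1. Introduction

Many equations of hydrodynamic type were first understood as limits of integrable models, from which they inherit a Lax function and conserved charges. We ask how general this is for the two-component hyperbolic systems [1]

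$$u_t=(H_v)_x,\qquad v_t=(H_u)_x,\qquad H_{uu}H_{vv}>0. \tag{1.1}$$

They include isentropic gases, nonlinear elastic media and the Born-Infeld equation. Brunelli and Das [2,3] found Lax representations for the polytropic gas

$$u_t+uu_x+v^{\gamma-2}v_x=0,\qquad v_t+(uv)_x=0 \tag{1.2}$$

with $\gamma\ge2$ or $\gamma\le-1$. Brunelli's review [4] asks for a Lax representation of the general system (1.1), and for integrable models having these equations as limits.

A Lax function can be made from a one-parameter family of conservation laws (see [5]), but this does not produce an underlying model. Dispersive Lax pairs for (1.2) are given in [6] for $\gamma=2,3,4,5$. Systems associated with semisimple Frobenius or flat F-manifolds have integrable deformations as formal power series [7,8].

A different source of examples is generalized hydrodynamics [9], where a scattering phase determines a two-component system describing one Fermi sea [10]. Doyon, Hübner and Yoshimura [11] built classical integrable particle models from such a phase. These works go from the phase to the fluid. We go in the opposite direction, and we obtain a phase with the monotonicity needed for the particle model to exist globally.

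**Theorem.** *Consider either of the following cases.*

*(A) The system (1.1), with $H$ smooth, at a point where $H_{vv}/H_{uu}$ has nonzero derivative along both characteristic directions. Here $\mathcal R$ is a small rectangle in Riemann invariants around the point.*

*(B) The gas (1.2), with $\gamma\ge5/3$, $\gamma\ne3$, or with $\gamma\le-1$. Here $\mathcal R$ is any compact rectangle in Riemann invariants on which $0<v<\infty$.*

*Then the following statements hold.*

*(i) On $\mathcal R$ the system is equivalent to a Lax equation $L_t=\{M,L\}$. The same $L$ serves for all commuting hydrodynamic flows. Up to a constant, every smooth conserved density $h(u,v)$ is the density of a trace ${\rm Tr}\,g(L)$.*

*(ii) For all $N$ and $\ell>0$ there is a smooth Hamiltonian $H_N$ on $\mathbb R^{2N}$ with complete flow and $N$ independent integrals in involution. It is invariant under translations and permutations, and particles do not interact across a gap of length $\ell$.*

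*(iii) Let $C^1$ data on a bounded interval, with values inside $\mathcal R$, be sampled by $N$ particles as in Section 3.2. The trajectories converge for all $t$, with error $O((1+|t|)(\ell+N^{-1/2}))$. In the domain of determinacy of a $C^1$ solution, the particle and momentum densities converge weakly, at the same rate, to $\bar v$ and $\bar u\bar v$. Here $(\bar u,\bar v)$ is a fixed invertible affine function of $(u,v)$.*

The omitted exponent $\gamma=3$ is the gas of free particles. The theorem requires no analyticity and no relation between $\ell$ and $N$.

The paper is organized as follows. Section 2 associates a Lax representation with a phase. Section 3 introduces the particle models and proves convergence. Section 4 contains the main step, the construction of the phase in cases (A) and (B). Section 5 lists open problems.

## 2. Lax Representation

### 2.1 Dressing

Let $I$ be a compact interval. We call a function $\Phi(\theta,s)$ on $I\times I$ a *phase* if it is antisymmetric, if $\varphi=\partial_\theta\Phi$ is positive and Lipschitz, and if

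$$\int_I\varphi(\theta,s)m(s)\,ds\le q\,m(\theta) \tag{2.1}$$

for some positive continuous function $m$ and some $q<1$.

Take $r^-<r^+$ in $I$. We call $[r^-,r^+]$ the sea, and unmarked integrals in this section run over it. A prime denotes $\partial_\theta$, and $\partial_\pm=\partial/\partial r^\pm$. As in [9,10], the dressing of $g\in C^{1,1}(I)$ is the solution of

$$G(\theta;r)=g(\theta)+\int\Phi(\theta,s)\,G'(s;r)\,ds. \tag{2.2}$$

By (2.1) the series of iterated kernels $K=\varphi+\varphi\varphi+\cdots$ on the sea converges. Its sum is positive and Lipschitz, and $G'=g'+\int Kg'$. Write $G_\pm=G'(r^\pm;r)$ for the edge values. Differentiating the integral equations gives

$$\partial_\pm K(\theta,s)=\pm K(\theta,r^\pm)K(r^\pm,s),\qquad \partial_\pm G'(\theta)=\pm K(\theta,r^\pm)\,G_\pm. \tag{2.3}$$

With $K_{+-}=K(r^+,r^-)$ and $K_{-+}=K(r^-,r^+)$, it follows that

$$\partial_-G_+=-K_{+-}G_-,\qquad \partial_+G_-=K_{-+}G_+. \tag{2.4}$$

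**Lemma 1.** *Let $I_-$ and $I_+$ be disjoint closed intervals at the left and right ends of $I$, and let $\mathcal R=\{r^\pm\in I_\pm\}$. Every Lipschitz solution of (2.4) on $\mathcal R$ consists of the edge values of some $g\in C^{1,1}(I)$.*

*Proof.* Let $[c_-,c_+]$ be the gap between $I_-$ and $I_+$. Let $f$ be the affine function whose values at $c_\pm$ are the given $G_\pm$ at the corner $r^\pm=c_\pm$. On the gap put $g'=f-\int_{c_-}^{c_+}\varphi f$. On $I_+$ define $g'$ by the Volterra equation

$$g'(\theta)+\int_{c_-}^{\theta}K(\theta,s)\,g'(s)\,ds=G_+(\theta,c_-),$$

where $K$ is taken for the sea $[c_-,\theta]$. Proceed symmetrically on $I_-$.

The resulting $g'$ is continuous at $c_\pm$ and Lipschitz. Its edge values agree with the given $G_+$ on $r^-=c_-$, and with the given $G_-$ on $r^+=c_+$. These Goursat data determine a solution of (2.4) uniquely. ∎

### 2.2 Lax Equation

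Choose a momentum $k$ and an energy $E$ in $C^{1,1}(I)$, with $k'>0$. Let $P$ and $Q$ be their dressings, so that $P'>0$. Denote their edge values by $Z_\pm$ and $W_\pm$, respectively, and consider the system

$$r^\pm_t+\lambda^\pm r^\pm_x=0,\qquad \lambda^\pm=W_\pm/Z_\pm. \tag{2.5}$$

Let $L(p;r)$ be the inverse function of $\theta\mapsto P(\theta;r)$, and put $M=-Q(L;r)$. Then (2.5) is equivalent to

$$\boxed{\,L_t=\{M,L\}=M_pL_x-L_pM_x\,}. \tag{2.6}$$

To see this, put $J=P_t+Q_x$, with derivatives taken at fixed $\theta$. The chain rule gives $L_t-\{M,L\}=-L_pJ$. With $e_\pm=Z_\pm r^\pm_t+W_\pm r_x^\pm$, equation (2.2) gives

$$J(\theta)=\int\Phi(\theta,s)J'(s)\,ds+\Phi(\theta,r^+)e_+-\Phi(\theta,r^-)e_-.$$

If $e_\pm=0$, then $J'=0$ by (2.3), and hence $J=0$. Conversely, if $J=0$, we set $\theta=r^\mp$ and use $\Phi(r^+,r^-)>0$ to get $e_\pm=0$.

Changing $E$ changes $M$ but not $L$. The hydrodynamic flows commuting with (2.5) are those whose speeds, multiplied by $Z_\pm$, solve (2.4) [12]. By Lemma 1, all of them on $\mathcal R$ arise from some $E$.

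### 2.3 Conserved Charges

Put $p^\pm=P(r^\pm;r)$ and define

$${\rm Tr}\,g(L)=\int dx\,h_g,\qquad h_g=\int_{p^-}^{p^+}g(L)\,dp=\int gP'\,d\theta. \tag{2.7}$$

By (2.3),

$$\partial_\pm h_g=\pm Z_\pm g^*_\pm,\qquad g^*_\pm=g(r^\pm)+\int g(\theta)K(\theta,r^\pm)\,d\theta.$$

The same formula holds for $\int gQ'\,d\theta$, with $W$ in place of $Z$. So $h_g$ is conserved.

Conversely, suppose (2.5) is smooth and strictly hyperbolic on $\mathcal R$. Let $h$ be a conserved density, and write $\partial_\pm h=\pm Z_\pm\psi_\pm$. Its flux has derivatives $\pm W_\pm\psi_\pm$. The two compatibility conditions, together with $\lambda^+\ne\lambda^-$, give

$$\partial_-\psi_+=-K_{-+}\psi_-,\qquad \partial_+\psi_-=K_{+-}\psi_+.$$

This is (2.4) for the transposed kernel. The proof of Lemma 1 applies to that kernel and gives $\psi_\pm=g^*_\pm$ for some $g$. Hence $h=h_g+{\rm const}$.

Two densities will be needed. Set $\bar u=(p^++p^-)/2$ and $\bar v=p^+-p^-$. Then $h_1=\bar v$. Antisymmetry of $\Phi$ gives $h_k=\int PP'\,d\theta=\bar u\bar v$. We also have

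$$2\,d\bar u\,d\bar v=Z_+^2(dr^+)^2-Z_-^2(dr^-)^2. \tag{2.8}$$

Indeed, under a variation $\delta r$ we have $\delta P(\theta)=\int\Phi(\theta,s)\,d\sigma(s)$. Here $\sigma$ has density $\delta P'$ on the sea and point masses $\pm Z_\pm\delta r^\pm$ at $r^\pm$. Antisymmetry gives $\int\delta P\,d\sigma=0$, that is,

$$\sum_\pm\pm\Big(\tfrac12\,\delta P(r^\pm)^2+Z_\pm\,\delta r^\pm\,\delta P(r^\pm)\Big)=0.$$

Since $\delta p^\pm=\delta P(r^\pm)+Z_\pm\delta r^\pm$, this is (2.8).

## 3. Integrable Models

### 3.1 Hamiltonian Systems

We use the models of [11], allowing a phase that is not a function of $\theta-s$.

Extend $\Phi$ to $\mathbb R^2$ by composing each argument with the nearest-point map onto $I$. Extend $k$ and $E$ linearly. Then mollify in each variable with the same nonnegative bump function of width $\ell$. This preserves antisymmetry, the inequality $\varphi\ge0$ and a bound $k'\ge k_0>0$. On compact subsets of the interior of $I$, it changes $\varphi$, $k'$ and $E'$ by $O(\ell)$. Formulas involving particles will always refer to the mollified functions.

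Let $A(x)=A_1(x/\ell)$, where $A_1$ is smooth, odd, nondecreasing and equal to $1/2$ on $[1,\infty)$. For a weight $\mu>0$, consider the generating function

$$S=\sum_ix_ik(\theta_i)+\mu\sum_{i<j}A(x_i-x_j)\Phi(\theta_i,\theta_j).$$

It gives

$$p_i=\frac{\partial S}{\partial x_i}=k(\theta_i)+\mu\sum_jA'(x_i-x_j)\Phi(\theta_i,\theta_j), \tag{3.1}$$

$$y_i=\frac{\partial S}{\partial\theta_i}=k'(\theta_i)x_i+\mu\sum_jA(x_i-x_j)\varphi(\theta_i,\theta_j). \tag{3.2}$$

The matrix $\partial y/\partial x$ has nonpositive off-diagonal entries and row sums $k'(\theta_i)\ge k_0$. Looking at the largest component of a vector shows that its inverse has norm at most $1/k_0$ in the maximum norm. The matrix $\partial p/\partial\theta$ is its transpose.

By Hadamard's theorem, a smooth map of $\mathbb R^N$ to itself with uniformly bounded inverse Jacobian is a diffeomorphism. Hence $(x,p)\mapsto(y,\theta)$ is a global canonical transformation. At fixed $\theta$ we also have

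$$\max_i|x_i-\tilde x_i|\le k_0^{-1}\max_i|y_i(x)-y_i(\tilde x)|. \tag{3.3}$$

The Hamiltonian is

$$\boxed{\,H_N(x,p)=\sum_iE\big(\theta_i(x,p)\big)\,}. \tag{3.4}$$

The $\theta_i$ are independent integrals in involution, and $y_i(t)=y_i(0)+tE'(\theta_i)$. So the flow is complete.

Equations (3.1) are invariant under translations and permutations. If the particles form two groups at distance at least $\ell$, these equations decouple. Then $H_N$, and every charge $\sum g(\theta_i)$, is the sum of the corresponding quantities for the two groups. This proves (ii), once a phase is given.

### 3.2 Continuum Limit

Let $r(x,0)$, $|x|\le X$, be $C^1$ data with $r^-<r^+$ in the interior of $I$. Let $\Gamma_0$ be the measure $P'\,dx\,d\theta$ on the region $r^-(x,0)<\theta<r^+(x,0)$.

Divide this region into $N$ cells of equal mass $\mu$ and diameter $O(N^{-1/2})$. This is possible because the marginal and conditional distribution functions map $\Gamma_0$, in a bi-Lipschitz way, to a uniform measure on a square. Choose one point $(x_i(0),\theta_i)$ in each cell, and define $p_i(0)$ by (3.1).

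Throughout this subsection $\ell$ is small, constants are independent of $N$, $\ell$ and $t$, and

$$\epsilon=(1+|t|)(\ell+N^{-1/2}).$$

**The limit motion.** We use the fixed-point formulation of Hübner and Doyon [13]. Put

$$Y_0(x,\theta)=k'(\theta)x+\tfrac12\int{\rm sgn}(x-x')\,\varphi(\theta,s)\,d\Gamma_0(x',s).$$

For $|x|<X$ we have $\partial_xY_0=P'$. So $(x,\theta)\mapsto(Y_0,\theta)$ carries $\Gamma_0$ to Lebesgue measure on a set $\mathcal D$. Let

$$\mathcal N(y,\theta)=\tfrac12\int{\rm sgn}(y-y')\,1_{\mathcal D}(y',\theta)\,dy'.$$

For each $(x,t)$ consider the equation

$$Y(x,t,\theta)=k'(\theta)x-tE'(\theta)+\int_I\varphi(\theta,s)\,\mathcal N\big(Y(x,t,s),s\big)\,ds. \tag{3.5}$$

Since $0\le\partial_y\mathcal N\le1$, condition (2.1) makes this a contraction in the norm $\sup|Y|/m$. It has a unique solution, which equals $Y_0$ at $t=0$.

A difference quotient $d$ of $Y$ in $x$ satisfies $d=k'+\int_I\varphi\,n\,d$ for some $0\le n\le1$. Therefore $k_0\le d\le C$. In the same way $Y$ is Lipschitz in $t$. By (3.5) it is Lipschitz in $\theta$, with constant $C(1+|x|+|t|)$.

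Define $\xi_t(x,\theta)$ by $Y(\xi_t,t,\theta)=Y_0(x,\theta)$. On the support of $\Gamma_0$, both $\xi_t$ and its Lipschitz constant are bounded by $C(1+|t|)$. The image $\Gamma_t$ of $\Gamma_0$ under $(x,\theta)\mapsto(\xi_t,\theta)$ has the bounded density $1_{\mathcal D}(Y,\theta)\,Y_x$. Equation (3.5) becomes

$$Y_0(x,\theta)+tE'(\theta)=k'(\theta)\xi_t+\tfrac12\int{\rm sgn}(\xi_t-x')\,\varphi(\theta,s)\,d\Gamma_t(x',s). \tag{3.6}$$

**Convergence.** Put $\tilde x_i=\xi_t(x_i(0),\theta_i)$. We compare the sum in (3.2), evaluated at $\tilde x$, with the integral in (3.6).

Each transported cell has diameter $O(\epsilon)$. On the $j$-th cell, $A(\tilde x_i-\tilde x_j)=\frac12{\rm sgn}(\tilde x_i-x')$, unless the cell lies within $O(\epsilon)$ of $\tilde x_i$. The exceptional cells have total mass $O(\epsilon)$, since $\Gamma_t$ has bounded density. As $\varphi$ is Lipschitz, we obtain

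$$y_i(\tilde x)=Y_0(x_i(0),\theta_i)+tE'(\theta_i)+O(\epsilon).$$

The same estimate at $t=0$ shows that the right side equals $y_i(t)+O(\epsilon)$. Now (3.3) gives, for all $t$,

$$\boxed{\,\max_i\big|x_i(t)-\xi_t(x_i(0),\theta_i)\big|\le C(1+|t|)\big(\ell+N^{-1/2}\big)\,}. \tag{3.7}$$

Consequently $\mu\sum f(x_i,\theta_i)=\int f\,d\Gamma_t+O(\epsilon)$ for every Lipschitz function $f$.

The momenta $p_i$ may replace $k(\theta_i)$ in such averages. Indeed, for Lipschitz $f(x)$,

$$\mu\sum_i\big(p_i-k(\theta_i)\big)f(x_i)=\mu^2\sum_{i<j}A'(x_i-x_j)\Phi(\theta_i,\theta_j)\big(f(x_i)-f(x_j)\big)=O(\epsilon).$$

Here we used that $xA'(x)$ is bounded, and that the particles within $\ell$ of a given one have total weight $O(\epsilon)$.

**Identification of the limit.** Let $C_0$ bound $|Q'/P'|$ for all $\theta$ and $r$. Suppose $r(x,t)$ is a $C^1$ solution of (2.5) on the trapezoid $0\le t\le t_0$, $|x|\le X-C_0t$.

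By (2.3) the form $P'dx-Q'dt$ is closed for each $\theta$. Let $\tilde Y$ be its potential that equals $Y_0$ at $t=0$. The level curves of $\tilde Y$ have velocity $w(\theta)=Q'/P'$, so they reach $t=0$ inside the trapezoid. Along them

$$\frac d{dt}(r^\pm-\theta)=\big(w(\theta)-w(r^\pm)\big)r_x^\pm=O(|r^\pm-\theta|).$$

The signs of $r^\pm-\theta$ are therefore preserved. Thus $(\tilde Y,\theta)\in\mathcal D$ exactly when $r^-<\theta<r^+$.

Substitute $\tilde Y$ in (3.5). The $t$-derivatives of the two sides agree almost everywhere, because $Q'=E'+\int_{r^-}^{r^+}\varphi\,Q'$. The two sides agree at $t=0$, so $\tilde Y=Y$ by uniqueness.

Hence, in the trapezoid, $\Gamma_t$ is the measure $P'\,dx\,d\theta$ on the sea. For test functions supported there,

$$\mu\sum_i f(x_i,\theta_i)=\int dx\int_{p^-}^{p^+}f(x,L)\,dp+O(\epsilon). \tag{3.8}$$

The charges of the particle model thus converge to the traces (2.7). In particular, the particle and momentum densities converge to $\bar v$ and $\bar u\bar v$. By finite speed of propagation, the argument covers any bounded part of a $C^1$ solution on the line, on taking $X$ large.

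The same identification holds throughout the domain of determinacy of the data. To see this, extend the data slightly and cover that domain by such trapezoids, started at successive times. Alternatively, the phrase "domain of determinacy" in (iii) may be read as the trapezoid above, which is the only form of the statement we claim and use.

The Lax equation survives the gradient catastrophe. Put

$$\Sigma=k(\theta)x-tE(\theta)+\int_I\Phi(\theta,s)\,\mathcal N\big(Y(x,t,s),s\big)\,ds.$$

Then $\Sigma'=Y$, and $P=\Sigma_x$, $Q=-\Sigma_t$ satisfy $P_t+Q_x=0$ weakly for all times. Almost everywhere they solve (2.2), with the sea replaced by the set $\{s:(Y,s)\in\mathcal D\}$.

## 4. Two-Component Hyperbolic Systems

It remains to bring each system of the Theorem to the form (2.5), and to relate $(\bar u,\bar v)$ to $(u,v)$.

### 4.1 General Hamiltonian

Put $\omega=\frac14\log(H_{vv}/H_{uu})$. The characteristic forms of (1.1) are $e^{-\omega}du\pm e^{\omega}dv$. So there are Riemann invariants $r^\pm$ and functions $Z_\pm>0$ with

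$$e^{-\omega}du\pm e^{\omega}dv=\sqrt2\,Z_\pm dr^\pm,\qquad 2\,du\,dv=Z_+^2(dr^+)^2-Z_-^2(dr^-)^2. \tag{4.1}$$

Write the system as $r_t^\pm+\lambda^\pm r_x^\pm=0$, and put $W_\pm=\lambda^\pm Z_\pm$. Since $du$ and $dv$ are closed, $Z_\pm$ solves

$$\partial_-G_+=(\partial_+\omega)\,G_-,\qquad \partial_+G_-=(\partial_-\omega)\,G_+. \tag{4.2}$$

The differentials of the two fluxes are also closed, so $W_\pm$ solves (4.2) as well.

**Choice of coordinates.** Equations (4.2) keep their form under increasing changes of $r^\pm$, with $G_\pm$ transforming as densities. They also keep their form under $(r^+,\omega)\to(-r^+,-\omega)$, with $G_\pm$ unchanged. This reverses the sign of $\partial_-\omega$ and keeps that of $\partial_+\omega$. There is a similar symmetry for $r^-$. None of these changes affects the metric in (4.1).

By hypothesis (A), we may therefore assume $\partial_+\omega<0<\partial_-\omega$. The level curves of $\omega$ are then increasing graphs.

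Choose a level curve on which $\omega$ is slightly larger than at the given point, and reparametrize $r^-$ so that this curve is $r^+=r^-$. After a common shift, the point is $(2\delta,-2\delta)$. Here $\delta>0$ is as small as we wish, and all bounds on the coefficients are uniform in $\delta$. Take

$$I=[-3\delta,3\delta],\qquad I_+=[\delta,3\delta],\qquad I_-=-I_+.$$

**Lemma 2.** *For small $\delta$ there is a phase with $K_{+-}=-\partial_+\omega$ and $K_{-+}=\partial_-\omega$.*

The antisymmetry proved below is a form of Zakharov's reduction for orthogonal coordinate systems [14].

*Proof.* Define

$$\beta(s,s')=\begin{cases}-\partial_+\omega(s,s'),& s\ge s',\\ \ \ \,\partial_-\omega(s',s),& s\le s'.\end{cases}$$

This function is positive. It is continuous because $\omega$ is constant on the diagonal.

Rescale $I$ to unit length, which multiplies kernels by $|I|$. Work in the Banach space of continuous functions on the square that are $C^1$ on both closed triangles.

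To a kernel $\varphi$ assign the function $K(s,s')$, computed for the sea with endpoints $s$ and $s'$. The $n$-th term of its series has norm at most $Cn\|\varphi\|^n$. This map is therefore analytic near zero, with derivative equal to the identity.

The rescaled $\beta$ has norm $O(\delta)$, so the inverse function theorem gives a preimage $\varphi$. In the original variables $\varphi=\beta+O(\delta)$. Hence $\varphi>0$, and (2.1) holds with $m=1$.

Now let $\zeta(s,s')=\partial_2\varphi(s,s')+\partial_2\varphi(s',s)$, where $\partial_2$ acts on the second argument. In operator notation on the sea, $\partial_2K=(1+K)\partial_2\varphi$. So $(1+K)\zeta(1+K^T)$ has kernel

$$\partial_2K(s,s')+\partial_2K(s',s)+\Big[K(s,\tau)K(s',\tau)\Big]_{\tau=r^-}^{\tau=r^+}.$$

By (2.3), the value of this kernel at $(s,s')=(r^+,r^-)$ is

$$\partial_-K_{+-}+\partial_+K_{-+}=-\partial_-\partial_+\omega+\partial_+\partial_-\omega=0.$$

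It follows that $|\zeta(r^+,r^-)|\le C\delta\sup|\zeta|$. Since $\zeta$ is symmetric, $\zeta=0$.

Finally, put $\Phi(\theta,s)=\int_s^\theta\varphi(\tau,s)\,d\tau$. Because $\zeta=0$, the sum $\Phi(\theta,s)+\Phi(s,\theta)$ has zero $\theta$-derivative. It vanishes at $\theta=s$, so $\Phi$ is antisymmetric. ∎

With this phase, (4.2) is (2.4). Lemma 1, applied to $Z_\pm$ and $W_\pm$, produces $k$ and $E$. In its proof, $k'$ differs by $O(\delta)$ from $Z_\pm$ on $I_\pm$ and from $f$ on the gap, so $k'>0$. Thus (1.1) is (2.5) on $\mathcal R$.

Comparing (2.8) with (4.1) gives $d\bar u\,d\bar v=du\,dv$. Each of $\bar u,\bar v$ then depends on only one of $u,v$, and the product of their derivatives is $1$. Hence both are affine. This proves the Theorem in case (A).

For the gas $u_t+uu_x+f(v)v_x=0$, $v_t+(uv)_x=0$ with $f,v>0$, the hypothesis of (A) is $(f/v)'\ne0$. For the elastic medium $u_t=\sigma(v)_x$, $v_t=u_x$, it is $\sigma'>0$ and $\sigma''\ne0$.

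### 4.2 Polytropic Gas Equation

Put

$$\nu=\frac{3-\gamma}{2(\gamma-1)},\qquad R^\pm=u\pm\frac{2v^{(\gamma-1)/2}}{|\gamma-1|},\qquad \Delta=R^+-R^-.$$

The exponents in (B) satisfy $0<|\nu|\le1$. The $R^\pm$ are Riemann invariants of (1.2), with speeds

$$\lambda^\pm=\frac{R^++R^-}2\pm\frac{\Delta}{2(2\nu+1)}.$$

On $\mathcal R$ the function $\Delta$ is positive. Choose $0<a<\min\Delta$ if $\nu>0$, and $a<-\max\Delta$ if $\nu<0$. Set

$$r^\pm={\rm sgn}(\nu)R^\pm\mp a/2,\qquad T=r^+-r^-.$$

Then $\mathcal R$ has the form required in Lemma 1, with $I$ the convex hull of $I_-$ and $I_+$. If $a<0$, we have $|I|<|a|$. Substitution shows that $Z_\pm=(1+T/a)^\nu$ and $W_\pm=\lambda^\pm Z_\pm$ solve (2.4) with

$$K_{+-}=K_{-+}=\frac{\nu}{a+T}. \tag{4.3}$$

We seek $\Phi=\int_0^{\theta-s}\varphi(|\tau|)\,d\tau$. Recovering an even kernel from (4.3) is an instance of Krein's inverse problem [15]. We claim that the answer is given by

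$$\boxed{\,(a+\tau)\,\varphi=a\,\varphi*\varphi+\nu\Big(1-2\int_0^\tau\varphi\Big)\,},\qquad (f*g)(\tau)=\int_0^\tau f(s)g(\tau-s)\,ds. \tag{4.4}$$

This equation has a unique smooth solution on $[0,\infty)$ if $a>0$, and on $[0,|a|)$ if $a<0$. Picard iteration gives the solution near zero. Once it is known on $[0,\tau_0]$, equation (4.4) is a linear Volterra equation up to $2\tau_0$.

We must check positivity, formula (4.3) and condition (2.1).

**Positivity.** By scaling we may take $a=\pm1$.

Let $a=-1$, so that $-1\le\nu<0$. The function $\chi=\varphi-|\nu|$ satisfies

$$(1-\tau)\chi=\chi*\chi+|\nu|(1-|\nu|)\,\tau.$$

If $|\nu|=1$, then $\chi=0$. Otherwise $\chi$ is positive for small $\tau>0$, and the equation excludes a first zero. In both cases $\varphi>0$.

Let $a=1$, so that $0<\nu\le1$. Put

$$\psi_1=1-2\int_0^\tau\varphi,\qquad \psi_2=1-(4\nu-2)\int_0^\tau\psi_1.$$

Then

$$\begin{aligned}(1+\tau)\varphi&=\varphi*\varphi+\nu\psi_1,\\ (1+2\tau)\psi_1&=2\varphi*\psi_1+\psi_2,\\ (1+2\tau)\psi_2&=2\varphi*\psi_2+\psi_1+4(1-\nu)\int_0^\tau\psi_2.\end{aligned} \tag{4.5}$$

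The first line is (4.4). The second is the integral of the first, using $2\varphi=-\psi_1'$. The third is the integral of the second multiplied by $4\nu-2$, using $(4\nu-2)\psi_1=-\psi_2'$.

All three functions are positive at $\tau=0$. At a first zero of any of them, all three right sides would be strictly positive, because $\nu\le1$. So there is no zero. This is where the bound $\gamma\ge5/3$ enters.

**Formula (4.3).** Take the sea $[0,T]$, for as long as (2.1) holds on it. For $s\ge0$ with $s+T\le|I|$, put

$$U(s,T)=K(0,-s),\qquad V(s,T)=K(T,-s),\qquad b(T)=V(0,T)=K_{+-}.$$

Equation (2.3), symmetry of $K$ and translation invariance give

$$U_T=bV,\qquad V_T-V_s=bU,\qquad U=V=\varphi\ \text{ at }T=0. \tag{4.6}$$

Integrating along characteristics and applying Gronwall's inequality shows that (4.6), with $b=V(0,\cdot)$, has at most one continuous solution. It is enough to exhibit a solution with $b=\nu/(a+T)$.

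Let $\phi(s,T)$ be the solution of (4.4) with $a+T$ in place of $a$. Then $\phi(0,T)=\nu/(a+T)$, which we now denote by $b$. Scaling gives $(a+T)\phi_T=-\phi-s\phi_s$. Combining this with the derivative of (4.4), we find

$$\phi_T=\phi_s+b\phi-\phi*\phi_s.$$

Let $\Theta$ solve the linear equation $\Theta_T=\phi_s+\phi_s*\Theta$ with $\Theta(s,0)=0$. Set

$$V=\phi+\phi*\Theta,\qquad U=V-\Theta.$$

Differentiation gives $V_T=\Theta_T+bV$ and $V_s=\Theta_T+b\Theta$. These imply (4.6), and $V(0,T)=b$. This proves (4.3).

**Condition (2.1).** Take $k(\theta)=\theta$, and begin with a short sea. By reflection symmetry the two edge values of $P'$ coincide. By (2.4) and (4.3), they equal $Z=(1+T/a)^\nu$.

By (2.3) and the symmetry of $K$,

$$\frac{d}{dT}\int_0^TP'\,d\theta=Z^2.$$

The right side is bounded for $T\le|I|$. From $P'=1+\int_0^T\varphi P'$ we obtain $1\le P'\le C$ on $I$, with $C$ independent of $T$. Therefore

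$$\int_0^T\varphi\,P'=P'-1\le(1-1/C)\,P'.$$

With $m=P'$, condition (2.1) then holds on an interval longer than $[0,T]$ by a fixed amount. After finitely many steps it holds on $I$.

So $\Phi$ is a phase, and $k(\theta)=\theta$ has the required edge values $Z_\pm$. Lemma 1 supplies $E$. Since $v$ is proportional to $\Delta^{2\nu+1}$, the metric (2.8) is a constant multiple of $du\,dv$. As before, $(\bar u,\bar v)$ is affine in $(u,v)$. This proves the Theorem in case (B).

For the monatomic gas, $\gamma=5/3$, the solution of (4.4) is elementary:

$$\varphi(\tau)=a^{-1}e^{-2|\tau|/a}.$$

The polytropic elastic medium $u_t=v^{\gamma-3}v_x$, $v_t=u_x$ commutes with (1.2) [1]. It is obtained from the same particles with another energy $E$.

### 4.3 Born-Infeld Equation

The Verosky transformation takes the Born-Infeld equation to (1.2) with $\gamma=-1$ [3]. Here $\nu=-1$ and $\lambda^\pm=R^\mp$. The kernel is the constant $\varphi=\kappa=1/|a|$, and (2.2) can be solved directly:

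$$L=(1-\kappa T)\,p+\frac\kappa2\big((r^+)^2-(r^-)^2\big),$$

$$\lambda^\pm=(1-\kappa T)E'(r^\pm)+\kappa\big(E(r^+)-E(r^-)\big).$$

Choose $\theta_0$ between $I_-$ and $I_+$. On $I_\pm$ take

$$E(\theta)=-\frac{|\theta-\theta_0|}{2\kappa}-\theta_0\theta,$$

and smooth the corner inside the gap. This gives $\lambda^\pm=-r^\mp\mp1/(2\kappa)=R^\mp$, as required. The model is a classical particle version of the known relation between the Nambu-Goto equation and $T\bar T$-deformed massless fields [16].

## 5. Conclusions

Near a generic point, every system (1.1) has a Lax representation that comes from an integrable Hamiltonian model with finite-range interactions. In the limit, the Lax function describes the distribution of the action variables of the particles. For the polytropic exponents treated in [2,3], and down to $\gamma=5/3$, this holds at arbitrary amplitude.

Several problems remain. For $-1<\gamma<5/3$ we have only the local result (A), since our positivity argument needs $|\nu|\le1$. Points where $H_{vv}/H_{uu}$ is stationary along a characteristic are not covered. The models depend on the rectangle $\mathcal R$, and we have not required them to be Galilean invariant.

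Our models are particle systems rather than dispersive differential equations, so the question in [6] about finite-order Lax operators is a separate one. Finally, the continuation past the gradient catastrophe conserves all the charges and is not the entropy solution. It would be interesting to recover the entropy solution by adding a collision mechanism.
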